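\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\tr}{tr}

\title{A Simple Approximation Algorithm for TSP\\ in the Half Integral Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karlin, Klein and Oveis Gharan that a half-integral solution of the subtour LP for metric TSP can be rounded to a tour of at most $1.49993$ times its cost. The ratio we obtain is $1.49983$. Our algorithm samples a slightly biased even subgraph of the support and connects it with doubled edges. The analysis rests on one trace inequality and one rank count over $\F_2$. It needs no strongly Rayleigh distributions, no cactus of minimum cuts, and no charging scheme.
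\end{abstract}

\section{Introduction}

The metric traveling salesperson problem (TSP) asks for a cheapest Hamiltonian cycle on $n$ cities whose distances are symmetric and obey the triangle inequality. Christofides \cite{Chr76} and Serdyukov \cite{Ser78} gave a $\frac32$-approximation, and Wolsey \cite{Wol80} showed that the same factor holds against the subtour linear program. For general metrics the factor was first lowered, by about $10^{-36}$, by Karlin, Klein and Oveis Gharan \cite{KKO24}.

That result grew out of their earlier work on \emph{half-integral} LP solutions, those with all entries in $\{0,\frac12,1\}$. Much of the interest in this case comes from the following form of a conjecture of Schalekamp, Williamson and van Zuylen.

\begin{conjecture}[\cite{SWvZ14}]
The integrality gap of the subtour LP does not drop when one restricts to instances with a half-integral optimum.
\end{conjecture}

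Karlin, Klein and Oveis Gharan \cite{KKO20} rounded half-integral solutions with ratio $1.49993$, using the maximum entropy spanning trees of \cite{AGMOS17,OSS11}. Gupta et al.\ \cite{GLLMNS24} reached $1.49842$ by adding a matroid intersection sampler based on work of Haddadan and Newman \cite{HN19}. Klein and Taziki \cite{KT25} reached $1.49776$ by charging to the LP dual. The ratio $\frac43$ is known for cycle cut instances \cite{JKW25} and for supports that decompose into short closed trails \cite{Bha26}.

The three proofs that cover all half-integral solutions share one plan. They arrange the minimum cuts in a hierarchy of degree cuts and cycle cuts. They bound the probabilities of several parity events in a random tree, with the help of strongly Rayleigh distributions. Finally they lower a fractional $O$-join on some edges, raise it on others, and check case by case that there is a net gain. We prove the main theorem of \cite{KKO20}, with a slightly better constant, without any of these steps.

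\begin{theorem}\label{thm:main}
Every half-integral feasible solution $x$ of the subtour LP can be rounded, in randomized polynomial time, to a Hamiltonian cycle of expected cost at most
\[
\Big(\frac32-\frac1{5832}\Big)c(x)\le 1.49983\,c(x).
\]
\end{theorem}

The contribution is the proof; the constant is weaker than those of \cite{GLLMNS24,KT25}. Beyond elementary facts we use three classical theorems: Edmonds' on matroid partition, that of Nash-Williams and Tutte on disjoint spanning trees, and Kirchhoff's formula.

\subsection{Overview of algorithm}

The algorithms above secure connectivity first and repair parity afterwards. We work in the opposite order. The solution $x$ defines a 4-regular multigraph. We color its edges red and blue at random so that both colors have even degree at every vertex. Each color then becomes a tour once its components are joined by doubled edges, and we keep the cheaper tour.

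The cost of joining is governed by numbers of components. We bound these by a quadratic form in the colors, with nonnegative coefficients, so only correlations between \emph{pairs} of edges matter. A uniformly random even coloring has no such correlations, and this already gives $\frac32$. To do better, we make two edges in a common 4-edge cut slightly more likely to get different colors, for a laminar family of cuts read off from the costs.

Several ingredients have precedents. Joining the components of an even subgraph by doubled edges is a standard step; see, e.g., \cite{HNR21}. For uniformly random even subgraphs see \cite{GJ09}. The closest relative of our bias is in the work of Jin, Klein and Williamson \cite{JKW25,JKW26}, who prescribe the distribution of parities on the 4-edge cuts of a cycle cut instance. The weights in Lemma~\ref{lem:weights} are a variant of the maximum entropy weights of \cite{AGMOS17}, although we use them only in the analysis. Rescaling a set of vectors and then bounding a rank by a second moment is a method of Forster \cite{For02} and of Barak et al.\ \cite{BDYW11}. Lemma~\ref{lem:siblings} uses the familiar splitting of a degree-4 vertex into two (see \cite{Bha26} and its references), and adapts a count from Jaeger's proof of the 8-flow theorem \cite{Jae79}.

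\section{Our Algorithm}

Let $V$ be the set of cities and let $c\ge0$ be the metric. Graphs may have parallel edges. For $S\subseteq V$, we denote by $\delta(S)$ the edges with exactly one end in $S$, and by $G[S]$ the subgraph of $G$ induced on $S$. The number of components of the spanning subgraph with edge set $R$, isolated vertices included, is $\kappa(R)$.

\subsection{Held-Karp Relaxation}

The subtour LP, or Held-Karp relaxation, minimizes $c(x)=\sum_e c_ex_e$ subject to
\[
x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq V),\qquad x\ge0 .
\]
Fix a half-integral feasible $x$, and let $G=(V,E)$ have $2x_e$ copies of each edge $e$. Then $G$ is 4-regular and 4-edge-connected, all its cuts have even size, and $c(E)=2c(x)$. A set $S$ is \emph{tight} if $|\delta(S)|=4$.

\subsection{Even subgraphs}

A set of edges is \emph{even} if it has even degree at every vertex. The even subsets of $E$ form a vector space $\cC$ over $\F_2$, the cycle space. Each $R\in\cC$ meets every cut in an even number of edges, and its complement $E\smallsetminus R$ is also in $\cC$.

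\begin{definition}[Parities]
For distinct $e,f\in E$, let $\psi_{ef}$ be the linear form $R\mapsto|R\cap\{e,f\}|\bmod 2$ on $\cC$. The \emph{parities} of a tight set $S$ are the forms $\psi_{ef}$ with $e,f\in\delta(S)$.
\end{definition}

No $\psi_{ef}$ is zero, because $G-f$ has a cycle through $e$. Complementary pairs in $\delta(S)$ define the same form, so a tight set has at most three parities. Different tight sets may share a parity.

\begin{definition}[Biased distribution]
Let $\gamma=1/54$, and let $I$ be a linearly independent set of forms on $\cC$. Extend $I$ to a basis of the dual space. Independently, give each form in $I$ the value $1$ with probability $(1+\gamma)/2$ and each other basis form the value $1$ with probability $1/2$; the remaining values are $0$. Exactly one $R\in\cC$ takes these values. We call its distribution $\mu_I$.
\end{definition}

\subsection{Min-cost connection}

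For $R\subseteq E$, a \emph{connector} is a set $F\subseteq E$ with $\kappa(R\cup F)=1$. Let $\conn(R)$ be the least cost of a connector. If $R$ is even, then $R$ plus two copies of a connector is connected and Eulerian. Shortcutting therefore gives a Hamiltonian cycle of cost at most $c(R)+2\conn(R)$.

For $t\ge0$ let $E_t=\{e\in E:c_e\le t\}$. Kruskal's algorithm, started from $R$, finds a cheapest connector and uses exactly $\kappa(R\cup E_t)-1$ edges of cost more than $t$. Hence
\begin{equation}\label{eq:kruskal}
\conn(R)=\int_0^\infty\big(\kappa(R\cup E_t)-1\big)\,dt .
\end{equation}

\subsection{Description of Algorithm}

Let $\cL$ be the family of tight sets that are a component of $(V,E_t)$ for some $t\ge0$. It is laminar (any two members are nested or disjoint), and each member induces a connected subgraph. Let $\Psi$ be the set of distinct forms that are parities of members of $\cL$.

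\begin{algorithm}[h]
\caption{Rounding a half-integral solution}\label{alg}
\begin{algorithmic}[1]
\State Compute $\cL$ and $\Psi$.
\State Partition $\Psi$ into linearly independent sets $I_1,\dots,I_9$, some possibly empty.\label{step:partition}
\State Choose $j\in\{1,\dots,9\}$ uniformly, sample $R\sim\mu_{I_j}$, and let $B=E\smallsetminus R$.
\State Turn each of $R$ and $B$ into a tour by doubling a cheapest connector and shortcutting.
\State Output the cheaper tour.
\end{algorithmic}
\end{algorithm}

We show in Section~\ref{sec:prob} that step~\ref{step:partition} can be carried out in polynomial time. The other steps need only spanning trees and Gaussian elimination over $\F_2$. Since the cheaper tour costs at most the average of the two, the output costs at most
\begin{equation}\label{eq:cost}
\tfrac12c(E)+\conn(R)+\conn(B).
\end{equation}
We call $R$ the red edges and $B$ the blue edges, and set $\sigma_e=1$ for red $e$ and $\sigma_e=-1$ for blue $e$. Note that $\sigma_e\sigma_f=(-1)^{\psi_{ef}(R)}$.

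\section{Tools}

\subsection{Packing and covering}

\begin{theorem}[\cite{Edm65}]\label{thm:edmonds}
Let $\Psi$ be a finite set of vectors over $\F_2$ in which every subset $X$ has rank at least $|X|/k$. Then $\Psi$ can be partitioned into $k$ linearly independent sets, in polynomial time.
\end{theorem}

\begin{theorem}[\cite{NW61,Tut61}]\label{thm:nwt}
A graph has two edge-disjoint spanning trees if every partition of its vertices into $k\ge2$ parts is crossed by at least $2(k-1)$ edges.
\end{theorem}

We also use the following fact, proved by pairing up the vertices of $O$ and adding paths modulo~2.

\begin{fact}\label{fact:join}
If $O$ is a set of vertices of even size in a connected graph, then some set of edges has odd degree exactly at the vertices of $O$.
\end{fact}

\subsection{The transfer current matrix}

Let $H$ be a connected loopless graph with $N\ge2$ vertices and edge weights $\lambda_e>0$. Orient its edges arbitrarily. For a real function $\phi$ on the vertices, define $\nabla\phi\in\R^{E(H)}$ by
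\[
(\nabla\phi)_{uv}=\sqrt{\lambda_{uv}}\,\big(\phi(u)-\phi(v)\big).
\]
The kernel of $\nabla$ consists of the constants, so its image has dimension $N-1$. Let $Y$ be the orthogonal projection onto this image, known as the (symmetric) transfer current matrix. As $Y$ is a projection,
\begin{equation}\label{eq:trace}
\sum_{e,f}Y_{ef}^2=\sum_eY_{ee}=N-1 .
\end{equation}
Here and below, sums over $e,f$ run over ordered pairs. Write $\lambda^T=\prod_{e\in T}\lambda_e$, and let $\tau(\lambda)$ be the sum of $\lambda^T$ over all spanning trees $T$ of $H$.

\begin{theorem}[Kirchhoff's formula; see {\cite[Chapter 4]{LP16}}]\label{thm:kirchhoff}
For every edge $e$,
\[
Y_{ee}=\frac1{\tau(\lambda)}\sum_{T\ni e}\lambda^T=\lambda_e\frac{\partial}{\partial\lambda_e}\log\tau(\lambda).
\]
\end{theorem}

\begin{lemma}\label{lem:weights}
If $H$ is 4-edge-connected, there are weights $\lambda$ with $Y_{ee}\le\frac12$ for all $e$.
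\end{lemma}
\begin{proof}
Consider $\Phi(\lambda)=\prod_e\sqrt{\lambda_e}\,/\,\tau(\lambda)$ on $(0,1]^{E(H)}$. Fix an edge $g$. A partition into $k\ge2$ parts is crossed by at least $2k-1$ edges of $H-g$, so $H-g$ has edge-disjoint spanning trees $T_1,T_2$ by Theorem~\ref{thm:nwt}. Thus
\[
\tau(\lambda)\ge\sqrt{\lambda^{T_1}\lambda^{T_2}}\ge\prod_{e\ne g}\sqrt{\lambda_e},
\]
that is, $\Phi(\lambda)\le\sqrt{\lambda_g}$. So $\Phi$ tends to $0$ whenever a coordinate does, and it attains its maximum. At a maximizer, lowering $\lambda_e$ cannot raise $\Phi$. By Theorem~\ref{thm:kirchhoff},
$0\le\lambda_e\frac{\partial}{\partial\lambda_e}\log\Phi=\frac12-Y_{ee}$.
\end{proof}

The next inequality is the heart of the proof.

\begin{lemma}[Trace lemma]\label{lem:trace}
For any weights, and any partition of $E(H)$ into red edges $R$ and blue edges $B$ with signs $\sigma$ as above,
\[
\kappa(R)+\kappa(B)-2\le\sum_{e,f}Y_{ef}^2\,\sigma_e\sigma_f .
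\]
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix with entries $\sigma_e$, and let $M=YDY$. If $\phi$ is constant on each blue component, then $\nabla\phi$ is supported on red edges. It is then fixed by both $Y$ and $D$, and hence by $M$. So $M$ has eigenvalue $1$ with multiplicity at least $\kappa(B)-1$. In the same way it has eigenvalue $-1$ with multiplicity at least $\kappa(R)-1$. Since $M$ is symmetric, its eigenvalues are real, and
\[
\kappa(R)+\kappa(B)-2\le\tr M^2=\tr(YDYD)=\sum_{e,f}Y_{ef}^2\,\sigma_e\sigma_f. \qedhere
\]
\end{proof}

\section{Overview of Analysis}

Let $G_t$ be obtained from $G$ by contracting the components of $(V,E_t)$ and deleting loops. By \eqref{eq:kruskal} and \eqref{eq:cost}, our task is to count the red and blue components of each $G_t$.

Suppose first that $R$ were uniform in $\cC$. Then $\E{\sigma_e\sigma_f}=0$ for all $e\ne f$, since $\psi_{ef}\ne0$. Say $G_t$ has $N\ge2$ vertices and $m$ edges, so that $m\ge2N$. In $G_t$, Lemmas~\ref{lem:weights} and~\ref{lem:trace} give
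\[
\E{\kappa(R)+\kappa(B)-2}\le\sum_eY_{ee}^2\le\frac{N-1}2\le\frac m4 .
\]
Integrating over $t$ bounds the tour by $\frac34c(E)=\frac32c(x)$.

This computation has room to spare unless almost every vertex of $G_t$ has degree 4. Such a vertex is a member of $\cL$, and we will see that the pairs of its edges carry a constant amount of the weight $Y_{ef}^2$. So it is enough to correlate these pairs negatively, while keeping all positive correlations much smaller.

\begin{definition}[Marked pairs]
Two distinct edges form a \emph{marked} pair if both lie in $\delta(S)$ for some $S\in\cL$.
\end{definition}

\begin{theorem}\label{thm:corr}
Algorithm~\ref{alg} runs in polynomial time, and its coloring satisfies $\E{\sigma_e\sigma_f}\le\gamma^2$ for all $e\ne f$, and $\E{\sigma_e\sigma_f}\le\gamma^2-\gamma/9$ for all marked pairs.
\end{theorem}

We prove this in Section~\ref{sec:prob} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.

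\section{Probabilistic lemmas}\label{sec:prob}

Linearly independent parities can be biased independently, so the main point is that $\Psi$ has few linear dependencies. We begin with a single level of $\cL$. For $P\subseteq V$, let $\cC_P$ be the space of even edge sets contained in $G[P]$. By convention $V$ has no parities.

\begin{lemma}[Sibling lemma]\label{lem:siblings}
Let $P\in\cL\cup\{V\}$, let $S_1,\dots,S_k\in\cL$ be disjoint proper subsets of $P$, where $k\ge1$, and let $\psi_i$ be a parity of $S_i$. Suppose that the $\psi_i$ are distinct and that none is a parity of $P$. Then their restrictions to $\cC_P$ have rank at least $k/3$.
\end{lemma}
\begin{proof}
For each $i$, divide $\delta(S_i)$ into two pairs, each of which defines $\psi_i$. Build a graph $K$ from $G[P]$ by replacing $S_i$ and its inner edges with two vertices $s_i,s_i'$, each taking over one of the pairs. Keep the edges of $\delta(P)$ as \emph{stubs}, attached only at their end in $P$. Counting stubs, all degrees in $K$ are 2 or 4. So each component of $K$ has 0, 2 or 4 stubs.

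Let $Q$ be the graph with one vertex for each component of $K$ and with edges $1,\dots,k$, where edge $i$ joins the components of $s_i$ and $s_i'$ and may be a loop. It is connected because $G[P]$ is. Let $q$ be its number of vertices.

\emph{The rank is at least $k-q+1$.} Let $J$ be an even set of edges of $Q$. Each component of $K$ contains an even number of the vertices $s_i,s_i'$ with $i\in J$. By Fact~\ref{fact:join}, some set of edges of $K$, without stubs, has odd degree exactly at these vertices. Viewed in $G$, this set has an even number of odd vertices in each $S_i$ and none elsewhere. Applying Fact~\ref{fact:join} in each $G[S_i]$ extends it to some $R\in\cC_P$, and $\psi_i(R)=1$ exactly when $i\in J$. Hence the image of $\cC_P$ under $(\psi_1,\dots,\psi_k)$ contains the cycle space of $Q$, which has dimension $k-q+1$.

\emph{We have $2k\ge3q-2$.} This is clear if $q=1$. Otherwise let $W$ be a component of $K$, and let $A\ne\emptyset$ be the set of non-loop edges of $Q$ at $W$. For any $R\in\cC$, adding up the degrees of $R$ at the vertices of $W$, stubs included, gives
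\[
\sum_{i\in A}\psi_i(R)\equiv|R\cap\{\text{stubs of }W\}|\pmod 2 .
\]
If $W$ has 0 or 4 stubs, the right side is the zero form. The $\psi_i$ are nonzero and distinct, so $|A|\ge3$. If $W$ has 2 stubs, the right side is a parity of $P$, so $|A|\ge2$. At most two components have 2 stubs, and summing over $W$ gives $2k\ge3q-2$.

Together, the two claims show that the rank is at least $k-\frac{2k+2}3+1>\frac k3$.
\end{proof}

\begin{lemma}\label{lem:rank}
Every $X\subseteq\Psi$ has rank at least $|X|/9$.
\end{lemma}
\begin{proof}
Assign each form in $X$ to an inclusion-maximal member of $\cL$ of which it is a parity. No set receives more than three forms; keep just one for each set that receives any. We get a family $\cL'\subseteq\cL$ with $|\cL'|\ge|X|/3$ and distinct forms $\psi_S\in X$ for $S\in\cL'$, such that $\psi_S$ is a parity of $S$ but of no member of $\cL$ strictly containing $S$. We show by induction on $|\cL'|$ that any such forms have rank at least $|\cL'|/3$.

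For nonempty $\cL'$, let $P$ be minimal among the sets in $\cL'\cup\{V\}$ that strictly contain a member of $\cL'$. By minimality, the members $S_1,\dots,S_k$ of $\cL'$ strictly inside $P$ are disjoint. By Lemma~\ref{lem:siblings}, their forms have rank at least $k/3$ when restricted to $\cC_P$. Every other $S\in\cL'$ contains $P$ or is disjoint from it, so $\psi_S$ vanishes on $\cC_P$. By induction these other forms have rank at least $(|\cL'|-k)/3$. They lie in the kernel of the restriction to $\cC_P$, so the two bounds add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
We have $|\Psi|\le3|\cL|\le6n$. By Lemma~\ref{lem:rank} and Theorem~\ref{thm:edmonds}, the partition in step~\ref{step:partition} exists and can be found in polynomial time.

Fix $j$, and write $\psi_{ef}\ne0$ as the sum of $\ell\ge1$ distinct forms from the basis that defines $\mu_{I_j}$. The values of these forms are independent. So under $\mu_{I_j}$ the expectation of $\sigma_e\sigma_f=(-1)^{\psi_{ef}(R)}$ is $(-\gamma)^\ell$ if all $\ell$ forms lie in $I_j$, and $0$ otherwise. This is always at most $\gamma^2$, and it equals $-\gamma$ if $\psi_{ef}\in I_j$. For a marked pair, $\psi_{ef}\in I_j$ for one of the nine values of $j$.
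\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

It remains to repeat the computation of the overview with the biased coloring.

\begin{lemma}\label{lem:main}
For every $t\ge0$, if $G_t$ has $m_t$ edges, then
\[
\E{\kappa(R\cup E_t)+\kappa(B\cup E_t)-2}\le\frac{1-\gamma^2}4\,m_t .
\]
\end{lemma}

We first see how this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every edge of $G_t$ costs more than $t$, so $\int_0^\infty m_t\,dt\le c(E)$. By \eqref{eq:kruskal}, \eqref{eq:cost} and Lemma~\ref{lem:main}, the expected cost of the output is at most
\[
\Big(\frac12+\frac{1-\gamma^2}4\Big)c(E)=\Big(\frac32-\frac{\gamma^2}2\Big)c(x)=\Big(\frac32-\frac1{5832}\Big)c(x).\qedhere
\]
\end{proof}

Now fix $t$. Lemma~\ref{lem:main} is trivial if $G_t$ is a single vertex, so assume it has $N\ge2$ vertices. Then $G_t$ is 4-edge-connected and its degrees are even. Let $Y$ be its transfer current matrix for the weights of Lemma~\ref{lem:weights}.

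\begin{lemma}\label{lem:star}
If $v$ has degree 4 in $G_t$, then $\sum Y_{ef}^2\ge\frac13$, where the sum is over distinct $e,f\in\delta(v)$.
\end{lemma}
\begin{proof}
Let $z$ be the unit vector in the direction of $\nabla\mathbf 1_v$. It is supported on the four edges of $\delta(v)$, and $z^{\mathsf T}Yz=1$. The diagonal terms of $z^{\mathsf T}Yz$ contribute at most $\frac12$. So by Cauchy--Schwarz, with all sums taken over $\delta(v)$,
\[
\frac14\le\Big(\sum_{e\ne f}z_ez_fY_{ef}\Big)^2\le\Big(1-\sum_ez_e^4\Big)\sum_{e\ne f}Y_{ef}^2\le\frac34\sum_{e\ne f}Y_{ef}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $N_4$ be the number of vertices of degree 4 in $G_t$. Each of them is a member of $\cL$, so any two of its edges form a marked pair. Two edges have at most two common ends. Hence, by Lemma~\ref{lem:star}, the sum of $Y_{ef}^2$ over the marked pairs of $G_t$ is at least $N_4/6$.

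The numbers of red and blue components of $G_t$ are $\kappa(R\cup E_t)$ and $\kappa(B\cup E_t)$. By Lemma~\ref{lem:trace} and Theorem~\ref{thm:corr}, the expectation we must bound is at most
\[
\sum_eY_{ee}^2+\gamma^2\sum_{e\ne f}Y_{ef}^2-\frac\gamma9\cdot\frac{N_4}6
=(1-\gamma^2)\sum_eY_{ee}^2+\gamma^2(N-1)-\gamma^2N_4
\le\frac{1+\gamma^2}2\,N-\gamma^2N_4 .
\]
Here we used \eqref{eq:trace}, $Y_{ee}\le\frac12$ and $\gamma=1/54$. In the last expression, a vertex of degree 4 contributes $\frac{1-\gamma^2}2$. Any other vertex has degree at least 6 and contributes $\frac{1+\gamma^2}2\le6\cdot\frac{1-\gamma^2}8$. So every vertex contributes at most $\frac{1-\gamma^2}8$ times its degree, and the degrees sum to $2m_t$.
\end{proof}

\end{document}
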